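\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\let\epsilon\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{A Note on Bunches of Lines and the Sum-Product Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite set \(A\subset\R\) satisfies
\[
\max\{|A+A|,|AA|\}\gg_\epsilon |A|^{\frac43+\frac{4}{537}-\epsilon}.
\]
This improves the exponent \(\frac43+\frac{10}{4407}\) of Cushman and the later exponent \(\frac43+\frac1{303}\) of Zhang, Wang and Zeng.
\end{abstract}

\maketitle

\section{Introduction}

For finite \(A,B\subset\R\) we write
\[
A+B=\{a+b: a\in A,\ b\in B\},\qquad AB=\{ab: a\in A,\ b\in B\}.
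\]
Arithmetic progressions have few sums and geometric progressions have few products. The Sum-Product problem asks how nearly one set can have both properties.

Erd\H{o}s and Szemer\'edi \cite{ES} conjectured that one of \(A+A\) and \(AA\) must have size \(|A|^{2-o(1)}\). Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} disproved this over \(\R\), and Zhang, Zeng and Wang \cite{ZZW} constructed large sets for which both sizes are at most \(|A|^{1.95835}\). The following question remains.

\begin{problem}\label{prob}
Find the supremum of the exponents \(\gamma\) for which all finite \(A\subset\R\) satisfy \(\max\{|A+A|,|AA|\}\gg|A|^{\gamma}\).
\end{problem}

Solymosi \cite{Sol} showed that the supremum is at least \(\frac43\). Konyagin and Shkredov \cite{KS} were the first to pass this value, and their method was sharpened by Shakan \cite{Sha}, Rudnev and Stevens \cite{RS}, Bloom \cite{Blo}, and Cushman \cite{Cus}, who reached \(\frac43+\frac{10}{4407}\). The best previous exponent known to us is \(\frac43+\frac1{303}=1.33663\ldots\), due to Zhang, Wang and Zeng \cite{ZWZ}. We raise it to \(\frac{240}{179}=1.34078\ldots\), which more than doubles the gain over \(\frac43\).

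\begin{theorem}\label{thm:main}
Given \(\epsilon>0\), there is \(c>0\) such that every finite set \(A\subset\R\) satisfies
\[
\max\{|A+A|,|AA|\}\geq c|A|^{\frac43+\frac4{537}-\epsilon}.
\]
\end{theorem}

This does not settle Problem \ref{prob}, and we do not expect the exponent to be sharp. We do not treat the convex sumset bounds of \cite{Cus}, which have since been improved by Cushman, Demeter and Wu \cite{CDW}.

\subsection*{Outline of Proofs}
The earlier arguments have two stages. If Solymosi's estimate is nearly sharp, then collisions among sums of points on nearby lines force \(A\) to behave like a convex set. A sumset estimate based on higher energies is then applied to \(A\). We keep a version of the first stage. In place of the second stage we use the collisions again, this time as points on a curve.

Until Section \ref{sec:main} we assume that \(A\subset(0,\infty)\), that \(N=|A|\) is large, and that
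\begin{equation}\label{eq:standing}
\max\{|A+A|,|AA|\}\le N^{\frac{240}{179}}.
\end{equation}
A \emph{pencil} is a set
\[
F=\{(x,\lambda x):\lambda\in S,\ x\in P_\lambda\}\subset A\times A,
\]
where \(|S|\ge2\) and all the \emph{fibres} \(P_\lambda\) have the same size \(\tau\geq1\). A \emph{bunch} is a set of consecutive elements of \(S\). The \emph{defect} of the pencil is
\[
L=\frac{|A+A|^2}{|S|\tau^2}.
\]
Solymosi's estimate says that \(L\gg1\). The first key lemma says that when \(L\) is small, the fibres have nearly the least possible multiplicative energy \(E^\times\).

\begin{lemma}\label{lem:fibres}
There is a pencil with \(|S|\tau^2\gtrsim N^4/|AA|\), and a partition of \(S\) into bunches of equal size \(\asymp L\), called \emph{blocks}, such that any two blocks \(J,J'\) (possibly equal) satisfy
\begin{equation}\label{eq:fibres}
\frac1{|J||J'|}\sum_{\lambda\in J}\sum_{\lambda'\in J'}E^\times(P_\lambda,P_{\lambda'})\lesssim L^6\tau^2.
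\end{equation}
\end{lemma}

The proof follows Konyagin and Shkredov \cite{KS} and Rudnev and Stevens \cite{RS}. A collision \(p_1+p_2=p_3+p_4\) inside a bunch gives a linear equation between three fibres, and the argument of Elekes and Ruzsa \cite{ER} then bounds the energy. Fixing all four slopes would give \(L^8\) in \eqref{eq:fibres}. We obtain \(L^6\) by leaving one slope free.

The second key lemma is the main new step. For the pencil of Lemma \ref{lem:fibres} write
\[
|S|=N^\sigma,\qquad \tau=N^\theta,\qquad L=N^\ell,\qquad \xi=2-\sigma-\theta.
\]
Thus \(F\) has density \(N^{-\xi}\) in \(A\times A\). Let \(H\) denote Shannon entropy, with logarithms to base \(N\).

\begin{lemma}\label{lem:growth}
Let \((X,Y)\) be uniform on \(F\), let \(s,s'\) be uniform on \(S\), and let these three be independent. Then
\begin{align}
6\theta-24\ell+6\sigma&\le 8H(sY)+o(1),\label{eq:growth1}\\
6\theta-24\ell+6H(sY)&\le 8H(ss')+18\xi+o(1).\label{eq:growth2}
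\end{align}
\end{lemma}

To prove this, we note that if \(p_i=(x_i,\lambda_ix_i)\) form a collision, then \((x_2/x_1,x_4/x_3)\) lies on a curve determined by the slopes. By Lemma \ref{lem:fibres} these ratios are mostly distinct, so the curve contains about \(\tau^2\) such points. Counting incidences with dilates of the curve shows that the slopes must grow under multiplication. The count is modelled on the familiar Szemer\'edi--Trotter bound for the number of solutions of \(x+y=1\) in a set with few products.

To see how the lemmas conflict, suppose that \(\ell=\xi=0\) and that \(|A+A|\), \(|AA|\) and \(|S|\) all equal \(N^{4/3}\). Lemma \ref{lem:growth} gives \(H(ss')\ge\frac{13}8-o(1)\). On the other hand, Lemma \ref{lem:fibres} shows that a typical set \(P_\lambda P_{\lambda'}\) essentially fills \(AA\). Since both it and its dilate by \(\lambda\lambda'\) lie in \(AA\), this forces \(H(ss')\le\frac43+o(1)\). The last step is the Katz--Koester inclusion \cite{KK}, in the entropic ``fibring'' form used in \cite{GGMT}.

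\subsection*{Notation and Basic Results}
The symbols \(\ll,\gg,\asymp\) hide absolute constants, and \(\lesssim,\gtrsim\) also hide fixed powers of \(\log N\). A quantity written \(o(1)\) tends to zero as \(N\to\infty\), uniformly in \(A\). We write \(r_{U+V}(w)\) for the number of \((u,v)\in U\times V\) with \(u+v=w\), and likewise for other operations. For finite \(U,V\subset(0,\infty)\), Cauchy--Schwarz gives
\[
E^\times(U,V):=\sum_t r_{U/V}(t)^2=\sum_t r_{UV}(t)^2\ge\frac{|U|^2|V|^2}{|UV|}.
\]

Mutual information is written \(I(\cdot\,;\cdot)\). We use the chain rule, subadditivity and data processing without comment, along with the bounds
\begin{equation}\label{eq:renyi}
-\log_N\sum_u\Prob(U=u)^2\le H(U)\le\log_N|\operatorname{supp}U|.
\end{equation}
If \(Z\) is a function of \(U\), and \(U'\) is a conditionally independent copy of \(U\) given \(Z\), then
\begin{equation}\label{eq:copy}
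H(U,U')=2H(U)-H(Z).
\end{equation}
All our random variables take \(N^{O(1)}\) values. Hence, in a conditional entropy, a set of conditioning values of total probability \(o(1)\) contributes \(o(1)\).

For a bunch \(B\) of a pencil \(F\), let \(F_B\) be the set of points of \(F\) with slope in \(B\), and let \(Z_B=F_B+F_B\). The next lemma is Solymosi's observation \cite{Sol}.

\begin{lemma}\label{lem:sectors}
For disjoint bunches \(B\) the sets \(Z_B\) are disjoint, and \(\sum_B|Z_B|\le L|S|\tau^2\). Moreover \(L\ge\frac12\).
\end{lemma}

\begin{proof}
The sum of two points of \(F\) lies in \((A+A)^2\). Its slope lies between their slopes, and strictly so if these differ. This gives the first sentence. Two points with different slopes are determined by their slopes and their sum. Adding points on adjacent lines therefore gives \((|S|-1)\tau^2\le|A+A|^2\).
\end{proof}

Finally, since \(\tau\le N\), it follows from \eqref{eq:standing} that any pencil with \(|S|\tau^2\gtrsim N^4/|AA|\) has
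\begin{equation}\label{eq:sizes}
L\lesssim N^{\frac4{179}},\qquad \frac{N^2}{|F|}\lesssim N^{\frac{61}{179}},\qquad |S|\gtrsim N^{\frac{118}{179}}.
\end{equation}

\subsection*{Organization of Paper}
Section \ref{sec:st} contains the two incidence estimates that we need. Lemmas \ref{lem:fibres} and \ref{lem:growth} are proved in Section \ref{sec:key}, and Theorem \ref{thm:main} is deduced from them in Section \ref{sec:main}.

\section{Szemer\'edi--Trotter Lemmas}\label{sec:st}

We quote the Szemer\'edi--Trotter theorem \cite{ST} and its extension to curves by Pach and Sharir \cite{PS}.

\begin{theorem}\label{thm:st}
Let \(\mathcal P\subset\R^2\) be finite.

(a) For \(k\ge2\), the number of lines containing at least \(k\) points of \(\mathcal P\) is \(\ll|\mathcal P|^2/k^3+|\mathcal P|/k\).

(b) Let \(\mathcal C\) be a finite set of simple arcs, such that any two arcs share at most four points and any two points lie on at most four arcs. Then \(\mathcal P\) and \(\mathcal C\) have \(\ll|\mathcal P|^{2/3}|\mathcal C|^{2/3}+|\mathcal P|+|\mathcal C|\) incidences.
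\end{theorem}

The first lemma is known; see Roche-Newton and Rudnev \cite{RR} and Murphy, Roche-Newton and Shkredov \cite{MRS}. We include the short proof.

\begin{lemma}\label{lem:ratios}
Let \(U,V,U',V'\subset\R\) have size at most \(T\), and let \(m(\kappa)\) be the number of \((u,v,u',v')\in U\times V\times U'\times V'\) with \(u'+v'\neq0\) and \(u+v=\kappa(u'+v')\). Then
\[
\sum_\kappa m(\kappa)^2\ll T^6\log(2T).
\]
\end{lemma}

\begin{proof}
Let \(D=(-U)\cup(-U')\cup V\cup V'\). For a line \(l\), let \(k_l=|l\cap D^2|\); we consider only lines with \(k_l\ge2\). A quadruple counted by \(m(\kappa)\) gives two distinct points \((-u',-u)\) and \((v',v)\) of \(D^2\) on a line of slope \(\kappa\). Summing over lines of that slope,
\[
m(\kappa)^2\le\Big(\sum_l k_l^2\Big)^2\le\Big(\sum_lk_l\Big)\Big(\sum_lk_l^3\Big)\le|D|^2\sum_lk_l^3.
\]
Since \(k_l\le|D|\), Theorem \ref{thm:st}(a) and a dyadic decomposition show that the sum of \(k_l^3\) over all lines is \(\ll|D|^4\log(2|D|)\).
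\end{proof}

Call a quadruple of slopes \(\Lambda=(\lambda_1,\lambda_2,\lambda_3,\lambda_4)\) \emph{admissible} if
\[
\lambda_1\ne\lambda_2,\qquad\lambda_3\ne\lambda_4,\qquad\{\lambda_1,\lambda_2\}\ne\{\lambda_3,\lambda_4\},
\]
and define
\[
\Gamma_\Lambda=\Big\{(t,t')\in(0,\infty)^2:\frac{\lambda_1+\lambda_2t}{1+t}=\frac{\lambda_3+\lambda_4t'}{1+t'}\Big\}.
\]
Points of \((0,\infty)^2\) are multiplied and divided coordinatewise. We pass from incidences to entropy by the usual dyadic decomposition; compare \cite{Li}.

\begin{lemma}\label{lem:curve}
Let \(\Lambda\) be admissible and \(2\le M\le N^{O(1)}\). Let \(\mathbf u,\mathbf v\) be random points of \((0,\infty)^2\) with \(\mathbf v/\mathbf u\in\Gamma_\Lambda\). Suppose that each of them takes at most \(M^2\) values, and takes no value with probability greater than \(1/M\). Then
\[
3H(\mathbf u,\mathbf v)\le2H(\mathbf u)+2H(\mathbf v)+o(1).
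\]
\end{lemma}

\begin{proof}
Each side of the equation defining \(\Gamma_\Lambda\) maps \((0,\infty)\) homeomorphically onto an open interval, so \(\Gamma_\Lambda\) is a simple arc. It lies in the zero set of
\[
(\lambda_1-\lambda_3)+(\lambda_2-\lambda_3)t+(\lambda_1-\lambda_4)t'+(\lambda_2-\lambda_4)tt'.
\]
Call these coefficients \(a,b,c,d\). Then \(ad-bc=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)\neq0\), so the polynomial is irreducible. By admissibility at most one coefficient vanishes. Hence the vector \((a,b/u,c/u',d/(uu'))\), even up to a scalar, determines \((u,u')\).

Distinct dilates \((u,u')\Gamma_\Lambda\) therefore lie on distinct irreducible curves of degree at most two, and share at most four points by B\'ezout's theorem. The dilates through two distinct points \(v,w\) correspond to the points of \(\Gamma_\Lambda\cap(v/w)\Gamma_\Lambda\), so there are at most four of them. Thus Theorem \ref{thm:st}(b) applies to any finite set of dilates.

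To a value of \(\mathbf u\) with probability \(\rho\), assign the index
\[
i=\big\lfloor\min\{\log_2(1/\rho),\,2\log_2M\}\big\rfloor,
\]
and assign an index \(j\) to each value of \(\mathbf v\) in the same way. At most \(2^{i+1}\) values have index \(i\), and \(M/2\le2^i\le M^2\). The same holds for \(j\). In particular \(2^i\ll2^{2j}\) and \(2^j\ll2^{2i}\). By Theorem \ref{thm:st}(b), once \(i\) and \(j\) are given, the pair \((\mathbf u,\mathbf v)\) takes \(\ll2^{2(i+j)/3}\) values. Hence
\[
H(\mathbf u,\mathbf v)\le H(i,j)+\tfrac23\,\Exp(i+j)\log_N2+o(1).
\]
There are \(O(\log N)\) possible indices, so \(H(i,j)=o(1)\). Finally, \(\Exp i\,\log_N2\le H(\mathbf u)\) and \(\Exp j\,\log_N2\le H(\mathbf v)\).
\end{proof}

\section{Proof of Key Lemmas}\label{sec:key}

\begin{proof}[Proof of Lemma \ref{lem:fibres}]
We have \(\sum_\lambda|A\cap\lambda^{-1}A|^2=E^\times(A,A)\ge N^4/|AA|\). Dyadic pigeonholing gives a pencil \(F^0\), with slopes \(S_0\) and fibres \(P^0_\lambda\) of size \(\tau_0\), such that \(|S_0|\tau_0^2\gtrsim N^4/|AA|\). Let \(L_0\) be its defect and let \(n=\lceil100L_0\rceil\).

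By \eqref{eq:sizes}, \(S_0\) contains at least \(|S_0|/(2n)\) disjoint bunches of size \(n\). By Lemma \ref{lem:sectors}, at least half of them satisfy
\[
|Z_B|\le4nL_0\tau_0^2\le n^2\tau_0^2/25.
\]
Call these bunches good, and fix a good bunch \(B\).

There are at least \(n^2\tau_0^2/3\) unordered pairs of points of \(F^0_B\) with different slopes. At most \(|Z_B|\) of them are the only such pair with their sum. Group the other pairs by their sum, and permute each group cyclically. This matches each of them with a different pair having the same sum, and hence having a different set of slopes. We obtain a set \(\mathcal Q_B\) of at least \(n^2\tau_0^2/4\) quadruples \((p_1,p_2,p_3,p_4)\), which we label so that their slopes \(\lambda_i\) satisfy
\[
p_1+p_2=p_3+p_4,\qquad\lambda_4\notin\{\lambda_1,\lambda_2,\lambda_3\}.
\]
A quadruple in \(\mathcal Q_B\) is determined by \((p_1,p_2)\), and also by \((p_3,p_4)\).

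Call a point \emph{rich} if it occurs as \(p_3\) at least \(n\tau_0/8\) times. No point occurs more than \(n\tau_0\) times, so \(F^0_B\) has at least \(n\tau_0/8\) rich points. Therefore at least \(n/16\) of its lines contain at least \(\tau_0/16\) rich points. Keep \(\lceil n/16\rceil\) such lines, and keep \(\tau=\lceil\tau_0/16\rceil\) rich points on each. Doing this in every good bunch produces our pencil \(F\), with one block in each good bunch. We have \(|S|\asymp|S_0|\) and \(\tau\asymp\tau_0\), so \(L\asymp L_0\asymp n\).

It remains to prove \eqref{eq:fibres}. For \(\omega=(\lambda_1,\lambda_2,\lambda_4)\in B^3\) with \(\lambda_4\notin\{\lambda_1,\lambda_2\}\), let \(g_\omega(p)\) be the number of quadruples in \(\mathcal Q_B\) which have these three slopes and have \(p_3=p\). Put
\[
\pi_\omega(x,y)=y-\lambda_4x,\qquad U_\omega=(\lambda_1-\lambda_4)P^0_{\lambda_1},\qquad V_\omega=(\lambda_2-\lambda_4)P^0_{\lambda_2}.
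\]
Such a quadruple has \(\pi_\omega(p_1)+\pi_\omega(p_2)=\pi_\omega(p_3)\ne0\), and it is determined by the pair \((\pi_\omega(p_1),\pi_\omega(p_2))\in U_\omega\times V_\omega\). Hence
\begin{equation}\label{eq:project}
\sum_{p:\ \pi_\omega(p)=w}g_\omega(p)\le r_{U_\omega+V_\omega}(w),
\end{equation}
and the left side vanishes for \(w=0\).

Let \(J,J'\) be the blocks of good bunches \(B,B'\). For triples \(\omega\) from \(B\) and \(\omega'\) from \(B'\), define a function of \((\lambda,\lambda',t)\in J\times J'\times(0,\infty)\) by
\[
G_{\omega,\omega'}(\lambda,\lambda',t)=\sum_{\substack{x\in P_\lambda,\ x'\in P_{\lambda'}\\ x/x'=t}}g_\omega(x,\lambda x)\,g_{\omega'}(x',\lambda'x').
\]
Since all points of \(F\) are rich,
\begin{equation}\label{eq:rich}
\sum_{\omega,\omega'}G_{\omega,\omega'}(\lambda,\lambda',t)\ge\Big(\frac{n\tau_0}8\Big)^2r_{P_\lambda/P_{\lambda'}}(t).
\end{equation}

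Fix \(\omega,\omega'\), and group the triples in the support of \(G_{\omega,\omega'}\) by the value of
\[
\kappa=t\,\frac{\lambda-\lambda_4}{\lambda'-\lambda_4'}=\frac{\pi_\omega(x,\lambda x)}{\pi_{\omega'}(x',\lambda'x')}.
\]
By \eqref{eq:project}, the sum of \(G_{\omega,\omega'}\) over one group is at most the number \(m(\kappa)\) of Lemma \ref{lem:ratios}, formed from \(U_\omega,V_\omega,U_{\omega'},V_{\omega'}\). It follows that
\[
\|G_{\omega,\omega'}\|_2^2\le\sum_\kappa m(\kappa)^2\lesssim\tau_0^6.
\]
There are at most \(n^6\) pairs \((\omega,\omega')\). Taking \(\ell^2\) norms in \eqref{eq:rich} and using the triangle inequality, we obtain
\[
(n\tau_0)^2\Big(\sum_{\lambda\in J}\sum_{\lambda'\in J'}E^\times(P_\lambda,P_{\lambda'})\Big)^{1/2}\lesssim n^6\tau_0^3.
\]
So the double sum is \(\lesssim n^8\tau_0^2\), which is \eqref{eq:fibres}.
\end{proof}

From now on \(F\) is the pencil just constructed. By \eqref{eq:fibres}, some two fibres have energy \(\lesssim L^6\tau^2\). Their product set lies in \(AA\), so
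\begin{equation}\label{eq:tau}
\tau^2\lesssim L^6|AA|.
\end{equation}
Together with \eqref{eq:standing} and \eqref{eq:sizes}, this gives \(|S|\gtrsim N^4/(L^6|AA|^2)\gtrsim N^{212/179}\). In particular \(|S|\ge N\).

Both parts of Lemma \ref{lem:growth} come from one construction. Let \(1\le K\le N^2/|F|\), and now put
\[
n=KL\log^3N.
\]
By \eqref{eq:sizes} we can partition \(S\) into bunches of size \(\asymp n\), each a union of blocks. Let \(p\) be uniform on \(F\), and let \(B\) be the bunch containing its slope. By Lemma \ref{lem:sectors},
\begin{equation}\label{eq:meanZ}
\Exp|Z_B|\ll nL\tau^2.
\end{equation}
Let \(W\) be a random variable jointly distributed with \(p\). Call an outcome \((p,W)\) \emph{typical} if the conditional probability of \(p\) given \((B,W)\) is at most \(K\log^2N/|F_B|\). Let \(p_1,p_2\) be conditionally independent copies of \(p\) given \((B,W)\). Write \(p_i=(x_i,\lambda_ix_i)\) and
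\[
\delta=I(p_1;p_2\mid B).
\]

\begin{lemma}\label{lem:general}
Suppose that \((p,W)\) is typical with probability \(1-o(1)\). Let \(q\) be a positive random variable which, given \((p_1,p_2)\), takes no value with probability greater than \(1/|S|\). Suppose that \(qx_1\) and \(qx_2\) each take at most \(|S|^2\) values. Then
\begin{multline*}
6\theta-24\ell-3\log_NK-9\delta+6H(q\mid p_1,p_2)\\
\le4H(qx_1\mid\lambda_1)+4H(qx_2\mid\lambda_2)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
Let \(z=p_1+p_2\), and let \((p_3,p_4,q')\) be a conditionally independent copy of \((p_1,p_2,q)\) given \(z\). Since \(z\) determines \(B\), all four points lie in \(F_B\). Write \(\Lambda=(\lambda_1,\dots,\lambda_4)\) for their slopes, and put \(t=x_2/x_1\).

\smallskip
\emph{Step 1: \(\Lambda\) is admissible with probability \(1-o(1)\).}
Given \(B\), the point \(p_1\) is uniform on \(F_B\). Given \((B,p_1,W)\), the law of \(p_2\) is that of \(p\) given \((B,W)\). So, given \(B\), any fixed pair occurs as \((p_1,p_2)\), with \((p_2,W)\) typical, with probability at most \(K\log^2N/|F_B|^2\). Thus for any choice of sets \(Q_B\subset F_B^2\),
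\begin{equation}\label{eq:spread}
\Prob\big((p_1,p_2)\in Q_B\big)\le o(1)+K\log^2N\cdot\Exp\frac{|Q_B|}{|F_B|^2}.
\end{equation}
Taking \(Q_B\) to be the pairs with equal slopes gives \(\Prob(\lambda_1=\lambda_2)=o(1)\). The same then holds for \(\Prob(\lambda_3=\lambda_4)\).

Next, for each possible value \(\zeta\) of \(z\), sample a pair \(f(\zeta)\) from the law of \((p_1,p_2)\) given \(z=\zeta\), independently of everything else. Then \((p_1,p_2,f(z))\) has the law of \((p_1,p_2,p_3,p_4)\). Condition on \(f\), and let \(Q_B\) consist of the pairs \(f(\zeta)\) with \(\zeta\in Z_B\) and their reverses. By \eqref{eq:spread} and \eqref{eq:meanZ},
\[
\Prob\big(\{p_1,p_2\}=\{p_3,p_4\}\big)\le o(1)+O\Big(\frac{KL\log^2N}{n}\Big)=o(1).
\]
If \(\lambda_1\ne\lambda_2\) and \(\{\lambda_1,\lambda_2\}=\{\lambda_3,\lambda_4\}\), then \(\{p_1,p_2\}=\{p_3,p_4\}\). This completes the step.

\smallskip
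\emph{Step 2: the ratio \(t\) has large entropy given \(\Lambda\).}
Let \(\nu=\log_Nn=\ell+\log_NK+o(1)\). By the definition of \(\delta\),
\begin{equation}\label{eq:pair}
H(p_1,p_2\mid B)=2\nu+2\theta-\delta+o(1).
\end{equation}
Adjoin to \((p_1,p_2)\) a conditionally independent copy given \((\lambda_1,\lambda_2,t)\). Once \(B\) is given, the number of values of the resulting four points is at most
\[
\sum_{\lambda,\lambda'\in B}E^\times(P_\lambda,P_{\lambda'})\lesssim n^2L^6\tau^2,
\]
by \eqref{eq:fibres} and the fact that \(B\) is a union of blocks. Hence \eqref{eq:copy} and \eqref{eq:pair} give
\begin{equation}\label{eq:step2a}
H(\lambda_1,\lambda_2,t\mid B)\ge2\nu+2\theta-6\ell-2\delta-o(1).
\end{equation}

By \eqref{eq:meanZ} and Jensen's inequality, \(H(z\mid B)\le\nu+\ell+2\theta+o(1)\). Unless \(\lambda_3=\lambda_4\), which has probability \(o(1)\), the points \(p_3,p_4\) are determined by \(z,\lambda_3,\lambda_4\). Therefore
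\begin{align*}
H(\lambda_3,\lambda_4\mid p_1,p_2)=H(\lambda_3,\lambda_4\mid z)&\ge H(p_3,p_4\mid z)-o(1)\\
&=H(p_1,p_2\mid B)-H(z\mid B)-o(1)\\
&\ge\nu-\ell-\delta-o(1).
\end{align*}
Adding this to \eqref{eq:step2a} gives \(H(\Lambda,t\mid B)\ge3\nu+2\theta-7\ell-3\delta-o(1)\). Since \(H(\Lambda\mid B)\le4\nu+o(1)\), we conclude that
\begin{equation}\label{eq:step2}
H(t\mid\Lambda)\ge2\theta-8\ell-\log_NK-3\delta-o(1).
\end{equation}

\smallskip
\emph{Step 3: incidences.}
Put
\[
\mathbf u=(qx_1,q'x_3),\qquad\mathbf v=(qx_2,q'x_4).
\]
Computing the slope of \(p_1+p_2=p_3+p_4\) in two ways shows that
\[
\mathbf v/\mathbf u=(x_2/x_1,\,x_4/x_3)\in\Gamma_\Lambda.
\]
Given the four points, \(q\) and \(q'\) are independent, and their laws depend only on \((p_1,p_2)\) and \((p_3,p_4)\) respectively. So, given \(\Lambda\), neither \(\mathbf u\) nor \(\mathbf v\) takes any value with probability greater than \(|S|^{-2}\). Each takes at most \(|S|^4\) values. We apply Lemma \ref{lem:curve} with \(M=|S|^2\) for each admissible \(\Lambda\), and average using Step 1. This gives
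\begin{align*}
3H(\mathbf u,\mathbf v\mid\Lambda)&\le2H(\mathbf u\mid\Lambda)+2H(\mathbf v\mid\Lambda)+o(1)\\
&\le4H(qx_1\mid\lambda_1)+4H(qx_2\mid\lambda_2)+o(1).
\end{align*}
On the other hand \((\mathbf u,\mathbf v)\) determines \(t\), so
\[
H(\mathbf u,\mathbf v\mid\Lambda)\ge H(t\mid\Lambda)+H(\mathbf u\mid p_1,p_2,p_3,p_4)=H(t\mid\Lambda)+2H(q\mid p_1,p_2).
\]
The lemma follows from these two bounds and \eqref{eq:step2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:growth}]
For \eqref{eq:growth1}, take \(K=1\) and let \(W\) be constant. Every outcome is typical, and \(\delta=0\). Let \(q=s\) be uniform on \(S\) and independent of \((p_1,p_2)\). Then \(H(q\mid p_1,p_2)=\sigma\), and \(qx_i\) takes at most \(N|S|\le|S|^2\) values. Since \(\lambda_ix_i\) has the law of \(Y\),
\[
H(qx_i\mid\lambda_i)=H(s\lambda_ix_i\mid\lambda_i)\le H(sY).
\]
Lemma \ref{lem:general} now gives \eqref{eq:growth1}.

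For \eqref{eq:growth2}, take \(K=N^2/|F|=N^\xi\). We make \(x_1\) and \(x_2\) share a neighbour in the graph \(F\), as in dependent random choice. Given \(p=(x,y)\), let \(W\) be uniform on \(\{w:(x,w)\in F\}\), and write \(d(x)\) for the size of this set. Then \((x,W)\) is uniform on \(F\). Hence \(W\) has the law of \(Y\), the ratio \(W/x\) is uniform on \(S\), and
\begin{equation}\label{eq:info}
I(W;p)=H(x)+H(W)-H(x,W)\le2-\sigma-\theta=\xi.
\end{equation}

Both \(x\) and \(W\) take at most \(N\) values. So, with probability at least \(1-2/\log N\), the outcome satisfies
\[
d(x)\ge\frac{|F|}{N\log N}\qquad\text{and}\qquad\Prob(W\mid B)\ge\frac1{N\log N}.
\]
Such an outcome is typical, because Bayes' rule gives
\[
\Prob(p\mid B,W)=\frac{1}{|F_B|\,d(x)\,\Prob(W\mid B)}\le\frac{K\log^2N}{|F_B|}.
\]

Let \(s\) be uniform on \(S\) and independent of \((p_1,p_2,W)\), and take \(q=1/(sW)\). Given \((p_1,p_2)\), no value of \(q\) has probability greater than \(1/|S|\). For \(i=1,2\), the variable \(1/(qx_i)=s\cdot W/x_i\) has the law of \(ss'\). Thus \(qx_i\) takes at most \(|S|^2\) values, and
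\[
H(qx_i\mid\lambda_i)\le H(ss').
\]
Since \(p_1\) and \(p_2\) are independent given \((B,W)\), \eqref{eq:info} gives
\[
\delta\le I(W;p\mid B)\le\xi
\]
and
\[
I(W;p_1,p_2)=I(W;B)+2I(W;p\mid B)-\delta\le2\xi-\delta.
\]
Consequently
\[
H(q\mid p_1,p_2)\ge H(q)-I(W;p_1,p_2)\ge H(sY)-2\xi+\delta.
\]
Substituting into Lemma \ref{lem:general}, we find that
\[
6\theta-24\ell+6H(sY)\le8H(ss')+15\xi+3\delta+o(1).
\]
As \(\delta\le\xi\), this proves \eqref{eq:growth2}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Sets of bounded size are handled by the choice of \(c\). A set with at least three elements has at least a third of its elements strictly on one side of zero, and negation changes neither the number of sums nor the number of products. So we may assume that \(A\subset(0,\infty)\) and that \(N=|A|\) is large. We may also assume \eqref{eq:standing}, since \(\frac{240}{179}=\frac43+\frac4{537}\). Write
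\[
|A+A|=N^\alpha,\qquad|AA|=N^\beta,
\]
and take the pencil of Lemma \ref{lem:fibres}. By that lemma, the definition of \(L\), and \eqref{eq:tau},
\begin{equation}\label{eq:basic}
\sigma+2\theta\ge4-\beta-o(1),\qquad\ell=2\alpha-(\sigma+2\theta),\qquad2\theta\le\beta+6\ell+o(1).
\end{equation}

We first bound \(H(ss')\) from above. Let \((X,sX)\) and \((X',s'X')\) be independent uniform points of \(F\), so that \(s,s'\) are independent and uniform on \(S\). By \eqref{eq:renyi}, Jensen's inequality and \eqref{eq:fibres},
\[
H(XX'\mid s,s')\ge4\theta-\log_N\Exp\,E^\times(P_s,P_{s'})\ge2\theta-6\ell-o(1).
\]
Both \(XX'\) and \(ss'XX'\) lie in \(AA\), so
\[
2\beta\ge H(XX',ss'XX')=H(ss')+H(XX'\mid ss')\ge H(ss')+H(XX'\mid s,s').
\]
Hence
\begin{equation}\label{eq:fibring}
H(ss')\le2\beta-2\theta+6\ell+o(1).
\end{equation}

Now add three times \eqref{eq:growth1} to four times \eqref{eq:growth2}. The terms in \(H(sY)\) cancel, leaving
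\[
42\theta-168\ell+18\sigma\le32H(ss')+72\xi+o(1).
\]
Inserting \eqref{eq:fibring} and \(\xi=2-\sigma-\theta\) gives
\[
178\theta+90\sigma\le144+64\beta+360\ell+o(1).
\]
Adding the third relation in \eqref{eq:basic}, we get
\[
90(\sigma+2\theta)\le144+65\beta+366\ell+o(1).
\]
By the second relation in \eqref{eq:basic}, this says that
\[
456(\sigma+2\theta)\le144+65\beta+732\alpha+o(1),
\]
and the first relation then yields
\[
732\alpha+521\beta\ge1680-o(1).
\]
Therefore
\[
\max\{\alpha,\beta\}\ge\frac{1680}{1253}-o(1)=\frac43+\frac4{537}-o(1),
\]
which proves Theorem \ref{thm:main}.\qed

\end{document}
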